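\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\zt}{\zeta(\tfrac12+it)}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Mean values for the zeta-function and the divisor problem]
{A short proof of the Ivi\'c--Zhai mean value theorems for the zeta-function and the divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D(t)$ be the remainder in Dirichlet's divisor problem. Ivi\'c and Zhai showed that $\int_1^T\D^k(t)|\zt|^2\dd t$ is $O(T\log^4T)$ for $k=1$, and evaluated it with a power saving for $2\le k\le8$. We give a short proof of all these results. A telescoping identity settles the case $k=1$, and it applies equally to every Lipschitz function of $\D(t)$. The other cases then follow together, by truncating the function $x^k$. For $k=2,3,4$ the resulting error terms are smaller than those of Ivi\'c and Zhai.
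\end{abstract}

\maketitle

\section{Introduction}

For $t>0$ put
\begin{align}
\D(t)&:=\sum_{n\le t}d(n)-t(\log t+2\gamma-1),\label{defD}\\
E(t)&:=\int_0^t|\zeta(\tfrac12+iu)|^2\dd u-t\Bigl(\log\frac t{2\pi}+2\gamma-1\Bigr),\label{defE}
\end{align}
where $d(n)$ is the divisor function and $\gamma$ is Euler's constant. By \eqref{defE},
\begin{equation}\label{weight}
|\zt|^2=\lambda(t)+E'(t),\qquad \lambda(t):=\log\frac t{2\pi}+2\gamma .
\end{equation}
The moments of $\D(t)$ with the weight $|\zt|^2$ are therefore determined by the unweighted moments, once the integrals of $\D^k(t)E'(t)$ are shown to be small.

Starting from \eqref{weight}, A. Ivi\'c \cite{IvI} obtained
\[
\int_0^T\D(t)|\zt|^2\dd t\ll T^{9/8}(\log T)^{5/2}.
\]
Ivi\'c and W. Zhai \cite{IZ} lowered this bound to $T\log^4T$. For $2\le k\le8$ they proved that
\begin{equation}\label{main}
\int_1^T\D^k(t)|\zt|^2\dd t
=c_1(k)T^{1+\frac k4}\log T+c_2(k)T^{1+\frac k4}+O_\e\bigl(T^{1+\frac k4-\eta_k+\e}\bigr)
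\end{equation}
with
\begin{equation}\label{old}
\eta_2=\tfrac3{20},\quad \eta_3=\eta_4=\tfrac1{10},\quad \eta_5=\tfrac3{80},\quad
\eta_6=\tfrac{35}{4742},\quad \eta_7=\tfrac{17}{6312},\quad \eta_8=\tfrac8{9433}.
\end{equation}
The same exponents are reported in Zhai's 2026 survey \cite[\S2.3]{Zsurvey}.

The proof of \eqref{main} in \cite{IZ} replaces $\D(t)$ by a partial sum of Vorono\"{\i}'s series. It needs the second and fourth moments of the derivative of that sum, the latter by way of the Robert--Sargos theorem on four square roots, and it applies H\"older's inequality differently in several ranges of $k$. The case $k=1$ and the exponent $3/20$ take two further arguments, in which Vorono\"{\i}'s series is multiplied by Atkinson's and the resulting double and triple sums are estimated case by case.

Throughout, $T\ge10$, $L:=\log T$ and
\[
\delta_hF(t):=F(t+h)-F(t).
\]
The letter $\e$ stands for an arbitrarily small positive number, which may change from line to line. Implied constants may depend on it.

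\section{Statement of results}

As in \cite{IZ}, the unweighted moments are taken from the literature. Vorono\"{\i} \cite{Vo} proved that $\int_1^T\D(t)\dd t=T/4+O(T^{3/4})$. For $2\le k\le8$ one has
\begin{equation}\label{unweighted}
\int_1^T\D^k(t)\dd t=C_kT^{1+k/4}+O\bigl(T^{1+k/4-c(k)+\e}\bigr),
\end{equation}
with the explicit constants $C_k$ listed in \cite[Part II, \S1]{Zh}. Admissible exponents are $c(2)=1/4$ (Cram\'er \cite{Cr}), $c(3)=7/20$ (Ivi\'c--Sargos \cite{IS}), $c(4)=3/28$ (Zhai \cite[Part III]{Zh}), $c(5)=3/80$ (Zhang--Zhai \cite{ZZ}), and $c(6)=35/4742$, $c(7)=17/6312$, $c(8)=8/9433$ (Zhai \cite[Part II]{Zh}).

The point of this paper is that the case $k=1$ of the weighted problem, stated in the following form, implies the others.

\begin{theorem}\label{T1}
Let $g:\mathbb R\to\mathbb R$ satisfy $g(0)=0$ and $|g(x)-g(y)|\le K|x-y|$ for all $x,y$. Then, with an absolute implied constant,
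\begin{equation}\label{lip}
\int_1^Tg(\D(t))E'(t)\dd t\ll KT\log^4T .
\end{equation}
In particular,
\begin{equation}\label{first}
\int_0^T\D(t)|\zt|^2\dd t\ll T\log^4T .
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
For each integer $2\le k\le8$, formula \eqref{main} holds with
\[
c_1(k)=C_k,\qquad c_2(k)=C_k\Bigl(2\gamma-\log2\pi-\frac4{k+4}\Bigr),\qquad
\eta_k=\min\Bigl(c(k),\frac{35-4k}{124}\Bigr).
\]
Thus one may take
\[
\eta_2=\tfrac{27}{124},\ \ \eta_3=\tfrac{23}{124},\ \ \eta_4=\tfrac3{28},\ \ \eta_5=\tfrac3{80},\ \
\eta_6=\tfrac{35}{4742},\ \ \eta_7=\tfrac{17}{6312},\ \ \eta_8=\tfrac8{9433}.
\]
\end{theorem}

The first three of these exponents exceed those in \eqref{old}, and the rest agree with them. Hence Theorems 1, 2 and 3 of \cite{IZ} all follow.

\begin{remark}
The only computation with exponential sums below is one mean square, in Lemma \ref{L3}. It treats $\D$ and $E$ separately and does not involve $k$. The passage from \eqref{unweighted} to \eqref{main} no longer uses the Robert--Sargos theorem, the fourth moment of $\zt$, or the pointwise bounds of Huxley and Watt.
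\end{remark}

\begin{remark}
The telescoping in Section 4 is the usual dyadic argument behind the Stieltjes integral of L.\,C. Young \cite{Yo}. It is applied here to two functions that are, in mean square, H\"older continuous of order about $1/2$. This property of $\D$ and $E$ was found by M. Jutila \cite{Ju}, and Lemma \ref{L3} is a form of his result. For the version with the term $T\log^4T$ see \cite[(2.3)]{IZshort}, and compare Heath-Brown and Tsang \cite{HT}. We include a proof, in which the choice $Q=T^7$ and the handling of the off-diagonal terms follow \cite[\S4]{IZ}. Our contribution is to combine these familiar tools with a truncation of the \emph{values} of $\D(t)$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{T2} works for any $A$ for which \eqref{mom} below holds, and any integer $2\le k<A$ for which \eqref{unweighted} is known. It gives $\eta_k=\min\bigl(c(k),(A-k)/(4A-4)\bigr)$. According to \cite[Part II, \S\S1.2--1.4]{Zh}, one may take $A=28/3$, and \eqref{unweighted} holds for $k=9$ with $c(9)=13/75216$. So \eqref{main} is also true for $k=9$, with $\eta_9=13/75216$. This case is not covered by \cite{IZ}.
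\end{remark}

\section{The necessary lemmas}

We begin with two standard consequences of the definitions. Since $|\zt|^2\ge0$, formula \eqref{weight} gives
\begin{equation}\label{pos}
|E'(t)|\le E'(t)+O(L)\qquad(1\le t\le2T),
\end{equation}
and \eqref{defD} gives
\begin{equation}\label{jump}
\delta_u\D(t)\ll d(\lfloor t\rfloor+1)+L\ll T^\e\qquad(1\le t\le2T,\ 0\le u\le1).
\end{equation}
We shall also use the elementary estimate $\sum_{n\le x}d^2(n)\ll x\log^32x$. Lemmas \ref{L1} and \ref{L2} are classical, while Lemmas \ref{L3} and \ref{L4} are proved here.

\begin{lemma}\label{L1}
For $t\ge1$ we have
\begin{equation}\label{triv}
|\D(t)|+|E(t)|\ll t^{1/2}\log2t ,
\end{equation}
and for $A=35/4$ we have
\begin{equation}\label{mom}
\int_1^T\bigl(|\D(t)|^A+|E(t)|^A\bigr)\dd t\ll T^{1+A/4+\e}.
\end{equation}
\end{lemma}

The bounds \eqref{triv} go back to Dirichlet and Ingham. For \eqref{mom} see \cite[Theorems 13.9 and 15.7]{Ivbook}.

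\begin{lemma}\label{L2}
Let $F$ be $\D$ or $E$. For $T\le t\le2T$,
\begin{equation}\label{expl}
F(t)=\Re\sum_{n\le Q}d(n)a_n(t)e^{i\phi_n(t)}+R(t),\qquad\int_T^{2T}R^2(t)\dd t\ll TL^4 .
\end{equation}
Here, if $F=\D$,
\[
Q=T^7,\qquad a_n(t)=\frac{t^{1/4}}{\pi\sqrt2\,n^{3/4}},\qquad\phi_n(t)=4\pi\sqrt{nt}-\frac\pi4 .
\]
If $F=E$, then $Q=T$ and, with $x=\sqrt{\pi n/(2t)}$,
\[
a_n(t)=\frac{(-1)^n(2t/\pi)^{1/4}\,x}{n^{3/4}(1+x^2)^{1/4}\arsinh x},\qquad
\phi_n(t)=2t\arsinh x+\sqrt{2\pi nt+\pi^2n^2}-\frac\pi4 .
\]
\end{lemma}

For $\D$ this is Vorono\"{\i}'s formula in the form given by T. Meurman \cite{Me}. His result says that $R(t)\ll t^\e$ always, and that $R(t)\ll t^{-1/4}$ unless $t$ lies within $O(t^{5/2}Q^{-1/2})$ of an integer. With $Q=T^7$ the exceptional $t\in[T,2T]$ have measure $O(1)$.

For $E$ it is the formula of F.\,V. Atkinson \cite{At}, with first sum of length $T$. There $R(t)=\Sigma_2(t)+O(L^2)$, and Atkinson's second sum $\Sigma_2$ satisfies $\int_T^{2T}\Sigma_2^2(t)\dd t\ll TL^4$; see \cite{HB} or \cite[Chapter 15]{Ivbook}.

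\begin{lemma}\label{L3}
Let $F$ be $\D$ or $E$. Uniformly for $1\le h\le T$,
\[
\int_1^T|\delta_hF(t)|^2\dd t\ll T(hL^3+L^4).
\]
\end{lemma}

\begin{proof}
By \eqref{triv}, the range $t\le10h$ contributes $O(h^2L^2)$. The rest is covered by the intervals $[X,3X/2]$ with $X=10h(3/2)^j\le T$, $j\ge0$. So it is enough to bound the integral over $[T,3T/2]$ when $h\le T/10$.

Put $N=T/h^2$. Write the sum in \eqref{expl} as $P(t)+U(t)$, where $P$ consists of the terms with $n\le N$, if there are any. Since $\delta_hP(t)=\int_0^hP'(t+u)\dd u$, the Cauchy--Schwarz inequality gives
\[
\int_T^{3T/2}|\delta_hF(t)|^2\dd t\ll\int_T^{2T}\bigl(|hP'(t)|^2+|U(t)|^2\bigr)\dd t+TL^4 .
\]
For $F=\D$ and $F=E$ respectively,
\[
\phi_n'(t)=2\pi\sqrt{n/t},\qquad\phi_n'(t)=2\arsinh x=2\int_0^{\sqrt n}\frac{\dd v}{\sqrt{v^2+2t/\pi}} .
\]
In both cases, for $n<m\le Q$, the function $\phi_m'-\phi_n'$ is decreasing and $\gg(\sqrt m-\sqrt n)/\sqrt T$ on $[T,2T]$. Also $a_n^{(j)}\ll T^{1/4-j}n^{-3/4}$ for $j=0,1,2$, and $\phi_n^{(j)}\ll n^{1/2}T^{1/2-j}$ for $j=1,2$. Hence each of $hP'$ and $U$ has the form
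\[
\sum_{n\le Q}d(n)b_n(t)e^{i\phi_n(t)},\qquad
|b_n(t)|+T|b_n'(t)|\ll T^{1/4}n^{-3/4}\min\bigl(1,\sqrt{n/N}\bigr).
\]
Expand the squared modulus of such a sum and integrate over $[T,2T]$. To the off-diagonal terms apply the first derivative test \cite[Lemma 2.1]{Ivbook}, removing $b_m\overline{b_n}$ by partial integration. The result is
\begin{equation}\label{ms}
\ll T^{3/2}\sum_{n\le Q}\frac{d^2(n)}{n^{3/2}}\min\Bigl(1,\frac nN\Bigr)
+T\sum_{n<m\le Q}\frac{d(m)d(n)}{(mn)^{3/4}(\sqrt m-\sqrt n)} .
\end{equation}
The first term is $\ll T^{3/2}N^{-1/2}L^3=ThL^3$.

In the double sum, the terms with $m>2n$ give $\ll L\sum_{m\le Q}d(m)/m\ll L^3$. In the others put $m=n+r$, where $r\le n$. At least half of the divisors of an integer do not exceed its square root, so for $1\le r\le y$,
\[
\sum_{n\le y}d(n)d(n+r)\ll\sum_{\substack{a,b\le\sqrt{2y}\\ (a,b)\mid r}}\frac y{[a,b]}
\ll y(\log2y)^2\sum_{q\mid r}\frac1q .
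\]
These terms therefore give
\[
\ll\sum_{r\le Q}\frac1r\sum_{r\le n\le Q}\frac{d(n)d(n+r)}n
\ll L^3\sum_{r\le Q}\frac1r\sum_{q\mid r}\frac1q\ll L^4 .
\]
Thus \eqref{ms} is $\ll T(hL^3+L^4)$.
\end{proof}

\begin{lemma}\label{L4}
If \eqref{mom} holds for a fixed $A>1$, then
\[
\int_1^T|\D(t)|^A|E'(t)|\dd t\ll T^{1+A/4+\e}.
\]
\end{lemma}

\begin{proof}
The function $W(t):=1+\int_t^{t+1}|\D(u)|^A\dd u$ is absolutely continuous. By \eqref{jump}, for non-integral $t\in[1,2T]$,
\[
|\D(t)|^A\ll T^\e W(t),\qquad
W'(t)=|\D(t+1)|^A-|\D(t)|^A\ll T^\e\bigl(1+|\D(t)|^{A-1}\bigr).
\]
By \eqref{mom} we have $\int_1^{2T}W(t)\dd t\ll T^{1+A/4+\e}$, so $W(X)\ll T^{A/4+\e}$ for some $X\in[T,2T]$. Now \eqref{pos} and an integration by parts yield
\[
\int_1^XW(t)|E'(t)|\dd t\le W(t)E(t)\Big|_1^X-\int_1^XW'(t)E(t)\dd t+O\bigl(T^{1+A/4+\e}\bigr).
\]
The integrated term is $\ll T^{1+A/4+\e}$ because $E(X)\ll T$. The integral on the right has the same bound by \eqref{mom}, since $W'E\ll T^\e(1+|\D|^A+|E|^A)$.
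\end{proof}

\section{Proof of Theorem \ref{T1}}

We may assume that $K=1$. Let $f(t)=g(\D(t))$ on $[1,T]$ and $f(t)=0$ elsewhere. Let $G(t)=E(t)$ on $[1,T]$, and extend $G$ by the constants $E(1)$ to the left and $E(T)$ to the right. Integrals without limits are over $\mathbb R$, and $\|\cdot\|$ is the norm of $L^2(\mathbb R)$. We have to bound $I:=\int f(t)G'(t)\dd t$.

By \eqref{triv}, both $f$ and $G$ are $O(T^{1/2}L)$. If $1\le t\le T-h$, then $|\delta_hf(t)|\le|\delta_h\D(t)|$ and $\delta_hG(t)=\delta_hE(t)$. For all other $t$, apart from a set of measure at most $2h$, both $\delta_hf(t)$ and $\delta_hG(t)$ vanish. Hence Lemma \ref{L3} gives
\begin{equation}\label{inc}
\|\delta_hf\|^2+\|\delta_hG\|^2\ll T(hL^3+L^4)\qquad(1\le h\le T).
\end{equation}

Replace the derivative in $I$ by a difference quotient, and put
\[
S(h):=\frac1h\int f(t)\,\delta_hG(t)\dd t .
\]
Since $\delta_{2h}G(t)=\delta_hG(t)+\delta_hG(t+h)$, a shift of the variable shows that
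\[
S(h)-S(2h)=\frac1{2h}\int f(t)\bigl(\delta_hG(t)-\delta_hG(t+h)\bigr)\dd t
=\frac1{2h}\int\delta_hf(t)\,\delta_hG(t+h)\dd t .
\]
By \eqref{inc} and the Cauchy--Schwarz inequality this is $\ll T(L^3+L^4/h)$. Let $H$ be the power of $2$ in $(T/2,T]$. Trivially $S(H)\ll TL^2$, and summing over $h=1,2,4,\dots,H/2$ we obtain
\[
S(1)\ll TL^4 .
\]

It remains to compare $S(1)$ with $I$. We have
\[
I-S(1)=\int\!\!\int_0^1\delta_uf(t)\,G'(t+u)\dd u\dd t .
\]
The function $\omega(t):=\sup_{0\le u\le1}|\delta_uf(t)|$ vanishes outside $[0,T]$ and is always $O(T^{1/2}L)$. On $[1,T-1]$ it is $\ll d(\lfloor t\rfloor+1)+L$, by \eqref{jump}. Thus $\|\omega\|^2\ll TL^3$. By \eqref{pos}, $\int_0^1|G'(t+u)|\dd u\le\delta_1G(t)+O(L)$. Therefore
\[
I-S(1)\ll\|\omega\|\bigl(\|\delta_1G\|+T^{1/2}L\bigr)\ll TL^{7/2},
\]
and \eqref{lip} is proved.

To deduce \eqref{first}, take $g(x)=x$ and use \eqref{weight}. The range $0<t<1$ contributes $O(1)$, and $\int_1^T\D(t)\lambda(t)\dd t\ll TL$ follows by partial integration from Vorono\"{\i}'s bound $\int_1^X\D(t)\dd t\ll X$. \qed

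\section{Proof of Theorem \ref{T2}}

Let $A>k$ be an exponent for which \eqref{mom} holds, and let $V\ge1$. Define $g(x)=x^k$ for $|x|\le V$, and $g(x)=(\pm V)^k$ for $\pm x>V$. Then $g$ satisfies the hypotheses of Theorem \ref{T1} with $K=kV^{k-1}$, and
\[
|x^k-g(x)|\le V^{k-A}|x|^A\qquad(x\in\mathbb R).
\]
Theorem \ref{T1} and Lemma \ref{L4} now give
\[
\int_1^T\D^k(t)E'(t)\dd t\ll V^{k-1}TL^4+V^{k-A}T^{1+A/4+\e}.
\]
With $V=T^{A/(4A-4)}$ this becomes
\begin{equation}\label{transfer}
\int_1^T\D^k(t)E'(t)\dd t\ll T^{1+\frac k4-\frac{A-k}{4A-4}+\e}.
\end{equation}
For $2\le k\le8$ we may take $A=35/4$, and then $(A-k)/(4A-4)=(35-4k)/124$.

Finally, since $\lambda'(t)=1/t$, partial integration in \eqref{unweighted} gives
\begin{equation}\label{smooth}
\int_1^T\D^k(t)\lambda(t)\dd t
=C_kT^{1+\frac k4}\Bigl(\lambda(T)-\frac4{k+4}\Bigr)+O\bigl(T^{1+\frac k4-c(k)+\e}\bigr).
\end{equation}
By \eqref{weight}, adding \eqref{transfer} and \eqref{smooth} yields \eqref{main} with the stated values of $c_1(k)$, $c_2(k)$ and $\eta_k$. \qed

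\end{document}
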